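\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The spectrality of Cantor-Moran measures in smooth coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral measure; Cantor-Moran measure; Diffeomorphism; Quasianalytic class; Analytic set}
\subjclass[2020]{Primary 42C05, 28A80; Secondary 42A85, 03E15}

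\begin{abstract}
Let $\mu$ be a continuous infinite convolution of finitely supported probability measures on $\R^d$. Suppose that its support is a Cantor set and that $\widehat\mu$ does not tend to zero at infinity. We prove that there is a $C^\infty$ diffeomorphism $\phi$, arbitrarily close to the identity, for which $L^2(\phi_*\mu)$ has an orthonormal basis of exponentials. Neither Hadamard triples nor equal weights are required. In particular the middle-third Cantor measure, which has no Fourier frame, acquires in a smooth coordinate a spectrum made of powers of $3$. This can be achieved in a Denjoy--Carleman class exactly when the class is not quasianalytic. A Bernoulli convolution of ratio $1/\theta<1/2$ has smooth images with arbitrarily sparse spectra exactly when $\theta$ is a Pisot number. Finally, spectrality is not a Borel property, even among the smooth images of a single Cantor measure on the line.
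\end{abstract}

\maketitle

\section{\bf Introduction}

A Borel probability measure $\mu$ on $\R^d$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis $\{e^{2\pi i\lambda\cdot x}:\lambda\in\Lambda\}$. The set $\Lambda$ is then a \emph{spectrum} of $\mu$. The problem of recognizing these measures goes back to Fuglede \cite{Fu}, who conjectured that normalized Lebesgue measure on a set is spectral precisely when the set tiles by translations. Jorgensen and Pedersen \cite{JP} carried the problem to singular measures. They showed that the middle-fourth Cantor measure is spectral and that the middle-third Cantor measure is not.

The standard constructions of singular spectral measures rest on the following arithmetic condition.

\begin{defi}
Let $p\ge2$ be an integer and let $\cD,L\subset\Z$ be finite with $\#\cD=\#L$. Then $(p,\cD,L)$ is a \emph{Hadamard triple} if the matrix $(\#\cD)^{-1/2}\big(e^{2\pi i b\ell/p}\big)_{b\in\cD,\ell\in L}$ is unitary.
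\end{defi}

One such triple generates a spectral self-similar measure \cite{LW}, and the same holds in higher dimensions \cite{DHL}. Strichartz \cite{St} began the study of the Cantor-Moran measures
\begin{equation}\label{eq:CM}
\mu=\delta_{p_1^{-1}\cD_1}*\delta_{(p_1p_2)^{-1}\cD_2}*\cdots
\end{equation}
generated by a sequence of triples, where $\delta_A$ is the uniform probability measure on $A$. Building on the equi-positivity method of An, Fu and Lai \cite{AFL}, Liu, Lu and Zhou obtained the following result.

\begin{thmx}[\cite{LLZ}]\label{thmA}
Let $(p_n,\cD_n,L_n)$ be Hadamard triples such that $\#\cD_n$ and $p_n^{-1}\max_{b\in\cD_n}|b|$ are bounded. If the measure \eqref{eq:CM} is singular continuous, then it is spectral.
\end{thmx}

Without the Hadamard condition the results are mostly negative. A Bernoulli convolution is spectral only when its ratio is the reciprocal of an even integer \cite{Dai}. An equal-weight self-similar spectral measure with integer digits has an integer reciprocal ratio \cite{Lu}. Unequal weights in a separated homogeneous self-similar measure exclude even Fourier frames \cite{DL}, and further obstructions arise for unequal ratios \cite{MW}. A question of Strichartz was recently settled in the same direction.

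\begin{thmx}[\cite{DLT,FSW}]
The middle-third Cantor measure has no Fourier frame.
\end{thmx}

These obstructions use exact coincidences between pieces of the measure in a given coordinate. It is natural to ask how much of them belongs to the measure and how much to the coordinate.

\medskip
\noindent{\bf Question:} Which Cantor-Moran measures are spectral in some smooth coordinate?
\medskip

We show that it is enough for the support to be a Cantor set and for the Fourier transform not to vanish at infinity (Theorems \ref{thm:main} and \ref{thm:moran}). This holds in every dimension and for arbitrary weights. Thus, for digits in $\{0,\dots,p_n-1\}$, the Hadamard condition can be removed from Theorem \ref{thmA} at the price of an arbitrarily small $C^\infty$ change of variable. The change of variable agrees with a translation to infinite order at every point of the support, so local dimensions and Hausdorff measures are unchanged. We also examine the limits of this phenomenon (Theorems \ref{thm:pisot} and \ref{thm:qa}), and we show that no Borel condition can tell which smooth images are spectral (Theorem \ref{thm:borel}).

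Changes of variable have long been used to alter the harmonic analysis of thin sets. The closest precedent for our method is Kaufman's construction of Kronecker sets \cite{Ka67}, in which a displacement of size $1/\lambda$ prescribes the values of $e^{2\pi i\lambda x}$. Smooth maps have also been used to create Fourier decay \cite{Ka84,Ek,MS}. Theorem \ref{thm:borel} is modelled on the theorem of Kaufman and Solovay that the closed sets of uniqueness are not a Borel class; see \cite{KL}.

Three difficulties have to be overcome.

$\bullet$ A smooth perturbation cannot control a high-frequency exponential at its own wavelength. It can only multiply it by a slowly varying phase. So we can prescribe only a weak approximation of the exponential, and only below a fixed modulus $c$.

$\bullet$ A new exponential therefore captures little of what is missing from the span. We show that the $n$th one captures squared norm of order $1/n$. Completeness then comes from the divergence of the harmonic series.

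$\bullet$ Orthogonality must be exact, and a correction of the old relations disturbs the new exponential. We choose the phase so that its effect on the old relations vanishes to first order. All relations can then be solved together.

Section \ref{s2} contains the notation and the main results. Section \ref{s3} collects four lemmas, and Section \ref{s4} proves Theorem \ref{thm:main}. Section \ref{s5} applies it to Cantor-Moran measures. Section \ref{s6} deals with non-spectral images.

\section{\bf Preliminaries and main results}\label{s2}

\subsection{\textit{Preliminaries}}
We write $e(t)=e^{2\pi it}$, $\widehat\mu(\xi)=\int e(\xi\cdot x)\,d\mu(x)$ and $\langle f,g\rangle=\int f\bar g\,d\mu$. A measure is \emph{continuous} if it has no atoms. A \emph{Cantor measure} is a continuous probability measure on $\R^d$ whose support $K$ is compact and totally disconnected. A countable set $\Lambda$ gives a \emph{Fourier frame} for $\mu$ if, for some $0<A\le B<\infty$,
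\[
A\|f\|_2^2\le\sum_{\lambda\in\Lambda}\Big|\int f(x)e(-\lambda\cdot x)\,d\mu(x)\Big|^2\le B\|f\|_2^2\qquad(f\in L^2(\mu)).
\]

For a sequence $M=(M_k)_{k\ge0}$ of positive numbers and a smooth function $\psi$ on $\R^d$, put
\[
\|\psi\|_M=\sup_\alpha\frac{\|\partial^\alpha\psi\|_\infty}{M_{|\alpha|}} .
\]
We call $M$ \emph{non-quasianalytic} if $\sum_{k\ge1} M_{k-1}/M_k<\infty$. An example is $M_k=(k!)^2$. We call $M$ \emph{quasianalytic} if it is logarithmically convex and this series diverges.

Let $X$ be the Banach space of smooth maps $\psi:\R^d\to\R^d$ with $\|\psi\|_M<\infty$. Convergence in $X$ implies uniform convergence of every derivative. If $\|\psi\|_M$ is small, then $\phi=\id+\psi$ is a $C^\infty$ diffeomorphism of $\R^d$. In that case $g\mapsto g\circ\phi$ is a unitary map of $L^2(\phi_*\mu)$ onto $L^2(\mu)$. So $\Lambda$ is a spectrum of $\phi_*\mu$ if and only if the functions
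\[
u^\psi_\lambda(x)=e\big(\lambda\cdot(x+\psi(x))\big),\qquad\lambda\in\Lambda,
\]
form an orthonormal basis of $L^2(\mu)$.

\begin{defi}
A probability measure $\mu$ is \emph{resonant} along a sequence $(\xi_n)$ with $|\xi_n|\to\infty$ if $e(\xi_n\cdot x)$ converges weakly in $L^2(\mu)$ to a function $\chi$ with $|\chi|\ge c$ almost everywhere, for some constant $c>0$.
\end{defi}

\subsection{\textit{Spectrality in smooth coordinates}}
Our main theorem requires no convolution structure.

\begin{thm}\label{thm:main}
Let $\mu$ be a Cantor measure on $\R^d$ with support $K$, resonant along $(\xi_n)$. Let $M$ be non-quasianalytic, let $\epsilon>0$, and let $(R_j)$ be any sequence of positive numbers. Then there is a $C^\infty$ diffeomorphism $\phi$ of $\R^d$ with the following properties.
\begin{itemize}
\item[(i)] $\|\phi-\id\|_M<\epsilon$, and all derivatives of $\phi-\id$ of positive order vanish on $K$.
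\item[(ii)] $\phi_*\mu$ has a spectrum $\{\lambda_j\}_{j\ge1}\subset\{\xi_n\}$ with $|\lambda_j|\ge R_j$.
\end{itemize}
\end{thm}

For infinite convolutions, resonance reduces to a familiar condition.

\begin{thm}\label{thm:moran}
Let a Cantor measure $\mu$ be an infinite convolution of finitely supported probability measures. If $\widehat\mu$ does not tend to $0$ at infinity, then $\mu$ is resonant along some sequence. In particular, Theorem \ref{thm:main} applies to the following measures.
\begin{itemize}
\item[(i)] Every continuous measure \eqref{eq:CM}, with arbitrary weights on the digits, such that $\cD_n\subset\{0,\dots,p_n-1\}$, $\sup_n\#\cD_n<\infty$, and $\#\cD_n<p_n$ for infinitely many $n$.
\item[(ii)] Every continuous self-affine measure generated by an expanding integer matrix, digits in $\Z^d$ and arbitrary weights, whose support is totally disconnected.
\end{itemize}
\end{thm}

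With equal weights, the last condition in (i) fails only when $\mu$ is absolutely continuous.

\begin{cor}\label{cor:third}
Let $C$ be the middle-third Cantor set, and let $M$ be non-quasianalytic. There are $C^\infty$ diffeomorphisms $\phi$ of $\R$, with $\|\phi-\id\|_M$ arbitrarily small, such that normalized Hausdorff measure on $\phi(C)$ has a spectrum consisting of powers of $3$.
\end{cor}

The condition on $\widehat\mu$ is what makes sparse spectra possible. For $\theta>2$, let $\mu_\theta$ be the infinite convolution of the measures $\delta_{\{0,\theta^{-k}\}}$, $k\ge1$.

\begin{thm}\label{thm:pisot}
For $\theta>2$ the following statements are equivalent.
\begin{itemize}
\item[(i)] $\theta$ is a Pisot number.
\item[(ii)] For every sequence $(R_j)$, the image of $\mu_\theta$ under some $C^\infty$ diffeomorphism has a spectrum $\{\lambda_j\}$ with $|\lambda_j|\ge R_j$.
\item[(iii)] The same holds with $C^2$ diffeomorphisms.
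\end{itemize}
\end{thm}

The regularity in Theorem \ref{thm:main} and Corollary \ref{cor:third} is optimal.

\begin{thm}\label{thm:qa}
Let $M$ be quasianalytic, and let $\phi$ range over the diffeomorphisms of $\R$ with $\|\phi-\id\|_M<\infty$.
\begin{itemize}
\item[(i)] No $\phi$ maps the middle-third Cantor measure to a measure with a spectrum consisting of powers of $3$.
\item[(ii)] There is a resonant Cantor measure $\mu$ such that no $\phi_*\mu$ has a Fourier frame.
\end{itemize}
\end{thm}

A \emph{tree} is a nonempty subset of $\N^{<\N}$ closed under taking initial segments. Trees form a compact metrizable space in the product topology. Those with an infinite branch form a complete analytic set, which is therefore not Borel \cite[Theorem 27.1]{Ke}.

\begin{thm}\label{thm:borel}
Let $\mu$ be a resonant Cantor measure on $\R$, let $M$ be non-quasianalytic, and let $\epsilon>0$. There is a continuous map $T\mapsto\psi_T$ from the space of trees to $\{\psi\in X:\|\psi\|_M<\epsilon\}$ such that $\nu_T=(\id+\psi_T)_*\mu$ has the following properties.
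\begin{itemize}
\item[(i)] If $T$ has an infinite branch, then $\nu_T$ is spectral.
\item[(ii)] Otherwise $L^2(\nu_T)$ contains no infinite orthogonal family of exponentials.
\end{itemize}
Consequently the spectral measures form a complete analytic, non-Borel subset of the probability measures on $\R$ with the weak topology.
\end{thm}

\noindent{\bf Remark.} These theorems do not decide which Cantor-Moran measures are spectral in their original coordinate. Resonance is not necessary for that, as the Salem spectral measures of \cite{LSX} show. We also do not know whether a real-analytic image of the middle-third measure can have a spectrum denser than those excluded in Section \ref{s6}.

\section{\bf Locally constant displacements and completeness}\label{s3}

In this section and the next, $\mu$ is a Cantor measure with support $K$, and $M$ is non-quasianalytic. The word \emph{clopen} refers to the relative topology of $K$.

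\subsection{\textit{Cutoff functions and phases}}
Let $\cL\subset X$ be the space of maps that are locally constant on some neighbourhood of $K$. The following classical construction (see \cite[\S1.3--1.4]{Ho}) shows that every locally constant map $K\to\R^d$ extends to an element of $\cL$.

\begin{lem}\label{lem:cut}
For every clopen $Q\subset K$ there is a real smooth function $\beta_Q$ with $\|\beta_Q\|_M<\infty$ that equals $1$ near $Q$ and $0$ near $K\setminus Q$.
\end{lem}

\begin{proof}
We may assume $\emptyset\ne Q\ne K$. Let $\rho=\dist(Q,K\setminus Q)$, and let $U$ be the $\rho/2$-neighbourhood of $Q$. Put $r_j=\min(\delta,M_{j-1}/M_j)$, with $\delta$ so small that $\sqrt d\sum r_j<\rho/4$. Let $m_j$ be the uniform probability measure on $[-r_j,r_j]^d$, and let $\beta_Q=1_U*m_1*m_2*\cdots$. This function has the required values.

A first-order derivative of $m_j$ is a measure of total variation $1/r_j$. Hence $\|\partial^\alpha\beta_Q\|_\infty\le(r_1\cdots r_{|\alpha|})^{-1}$. Since $r_j=M_{j-1}/M_j$ for large $j$, this is at most a constant times $M_{|\alpha|}$.
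\end{proof}

For $b\in\C$ with $|b|<1$ and $|\vartheta|\le\frac12$, define
\[
\Theta(b,\vartheta)=\vartheta+\frac1\pi\operatorname{Im}\log\big(1+b\,e(-\vartheta)\big).
\]
This function is smooth, and $|\Theta|\le1$. With $\omega=e(\vartheta)$ we have $e(\Theta)=(\omega+b)/(1+\bar b\omega)$. The mean value property gives
\begin{equation}\label{eq:means}
\int_{-1/2}^{1/2}e\big(\Theta(b,\vartheta)\big)\,d\vartheta=b,\qquad \int_{-1/2}^{1/2}\Theta(b,\vartheta)\,d\vartheta=0 .
\end{equation}

Choose finite partitions $\mathcal P_m$ of $K$ into nonempty clopen sets, with mesh tending to $0$. Let $\E_m$ be the conditional expectation with respect to $\mathcal P_m$. Then $\E_mg\to g$ in $L^2(\mu)$ for every $g\in L^2(\mu)$.

As $\mu$ is continuous, each $P\in\mathcal P_m$ splits into nonempty clopen sets $Q_1,\dots,Q_l$ of measure at most $\mu(P)/m$. Let $\cQ_m$ be the partition of $K$ into all these sets. Define $\vartheta_m$ on $P$ by
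\[
\vartheta_m=-\frac12+\frac{\mu(Q_1\cup\dots\cup Q_{i-1})}{\mu(P)}\quad\text{on }Q_i .
\]
For $b\in L^\infty(\mu)$ with $\|b\|_\infty\le3/4$, put
\[
\theta_m[b]=\Theta(\E_mb,\vartheta_m).
\]
This function is constant on each cell of $\cQ_m$.

\begin{lem}\label{lem:phase}
As $m\to\infty$, we have $e(\theta_m[b])\to b$ and $\theta_m[b]\to0$ weakly in $L^2(\mu)$.
\end{lem}

\begin{proof}
Let $G$ be continuous on $\{|z|\le3/4\}\times[-\frac12,\frac12]$. Put $G^*(z)=\int G(z,\vartheta)\,d\vartheta$ and $G_m=G(\E_mb,\vartheta_m)$. The average of $G_m$ over a cell of $\mathcal P_m$ is a Riemann sum of mesh at most $1/m$. So $\E_mG_m-G^*(\E_mb)\to0$ uniformly, and hence $\E_mG_m\to G^*(b)$ in $L^2(\mu)$. The $G_m$ are uniformly bounded, so for $g\in L^2(\mu)$,
\[
\langle G_m,g\rangle=\langle G_m,\E_mg\rangle+o(1)=\langle\E_mG_m,g\rangle+o(1)\longrightarrow\langle G^*(b),g\rangle .
\]
Now take $G=e(\Theta)$ and $G=\Theta$, and use \eqref{eq:means}.
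\end{proof}

\subsection{\textit{A criterion for completeness}}
\begin{lem}\label{lem:dual}
Let $u_1,\dots,u_n$ be orthonormal in $L^2(\mu)$, with $|u_i|=1$. Let $\|f\|_\infty\le1$, and let $\delta$ be the $L^2$ distance from $f$ to $W=\operatorname{span}\{u_1,\dots,u_n\}$. Then there is $g\perp W$ with
\[
\|g\|_\infty\le1,\qquad|\langle f,g\rangle|\ge\frac{\delta^2}{3\sqrt n}.
\]
\end{lem}

\begin{proof}
Let $v\in W$ and $y=\|f-v\|_2$, so that $y\ge\delta$. By the Cauchy--Schwarz inequality, $\|v\|_\infty\le\sqrt n\,\|v\|_2\le\sqrt n\,(1+y)$. Thus $\|f-v\|_\infty\le\sqrt n\,(2+y)$. The function $y^2/(2+y)$ is increasing and $\delta\le1$, so
\[
\|f-v\|_1\ge\frac{y^2}{\sqrt n\,(2+y)}\ge\frac{\delta^2}{3\sqrt n}.
\]
This bounds the $L^1$ distance from $f$ to $W$ from below. The Hahn--Banach theorem gives $g$.
\end{proof}

Fix a sequence $f_0,f_1,\dots$ with $\|f_j\|_\infty\le1$ whose span is dense in $L^2(\mu)$. Let $j(n)$ be the exponent of $2$ in $n$. Given $c>0$, we say that functions $u_1,\dots,u_{n+1}$ satisfy $(\mathrm C_n)$ if, for $f=f_{j(n)}$,
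\begin{equation}\tag{$\mathrm C_n$}
|\langle f,u_{n+1}\rangle|>\frac{c}{6\sqrt n}\Big(\|f\|_2^2-\sum_{i=1}^n|\langle f,u_i\rangle|^2\Big)-2^{-n}.
\end{equation}

\begin{lem}\label{lem:complete}
An orthonormal sequence $(u_n)_{n\ge1}$ that satisfies $(\mathrm C_n)$ for all $n\ge1$ is complete.
\end{lem}

\begin{proof}
Otherwise some $f_j$ has distance $\delta>0$ from the closed span. Then
\[
|\langle f_j,u_{n+1}\rangle|>\frac{c\delta^2}{6\sqrt n}-2^{-n}
\]
for all $n$ in the arithmetic progression $\{n:j(n)=j\}$. The sum of $1/n$ over this progression diverges, which contradicts Bessel's inequality.
\end{proof}

\section{\bf Proof of Theorem \ref{thm:main}}\label{s4}

Let $\mu$ be resonant along $(\xi_n)$ with constant $c$, and use this $c$ in $(\mathrm C_n)$. For $\psi\in X$ put
\[
F_\eta(\psi)=\int u_\eta^\psi\,d\mu,\qquad\text{so that}\qquad\langle u^\psi_\lambda,u^\psi_{\lambda'}\rangle=F_{\lambda-\lambda'}(\psi).
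\]
Let $E\subset\R^d\setminus\{0\}$ be finite. We call $\psi\in\cL$ a \emph{regular zero} for $E$ if $F_\eta(\psi)=0$ for all $\eta\in E$ and the differential
\begin{equation}\label{eq:diff}
h\longmapsto\Big(2\pi i\int(\eta\cdot h)\,u_\eta^\psi\,d\mu\Big)_{\eta\in E}
\end{equation}
maps the real vector space $\cL$ onto $\C^E$.

\subsection{\textit{Adding one frequency}}
\begin{prop}\label{prop:step}
Let $\psi\in\cL$ be a regular zero for $E$. Let $\lambda_1,\dots,\lambda_n$ be distinct, with $n\ge1$ and $\lambda_i-\lambda_l\in E$ for $l<i$. Let $\epsilon,R>0$. Then there are $\zeta\in\{\xi_1,\xi_2,\dots\}$ with $|\zeta|>R$ and $\psi'\in\cL$ with $\|\psi'-\psi\|_M<\epsilon$ such that
\begin{itemize}
\item[(i)] $\psi'$ is a regular zero for $E\cup\{\zeta-\lambda_1,\dots,\zeta-\lambda_n\}$;
\item[(ii)] the functions $u^{\psi'}_{\lambda_1},\dots,u^{\psi'}_{\lambda_n},u^{\psi'}_\zeta$ satisfy $(\mathrm C_n)$.
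\end{itemize}
\end{prop}

\begin{proof}
Write $u_\eta=u^\psi_\eta$ and $f=f_{j(n)}$. The functions $u_{\lambda_i}$ are orthonormal.

\smallskip
\noindent\textbf{Step 1: The target.}
By Lemma \ref{lem:dual} there is a function $a$, orthogonal to every $u_{\lambda_i}$, with $\|a\|_\infty\le c/2$ and
\begin{equation}\label{eq:target}
|\langle f,a\rangle|\ge\frac{c}{6\sqrt n}\Big(\|f\|_2^2-\sum_{i=1}^n|\langle f,u_{\lambda_i}\rangle|^2\Big).
\end{equation}
The map $\psi$ takes finitely many values on $K$. After passing to a subsequence of $(\xi_k)$, we may therefore assume that $e(\xi_k\cdot\psi)$ converges uniformly on $K$. Then $u_{\xi_k}$ converges weakly to a function $\chi'$ with $|\chi'|\ge c$. We may also assume that $\xi_k/|\xi_k|$ converges to a unit vector $v$.

Let $s\mapsto h_s$ be a real-linear right inverse of \eqref{eq:diff}, from $\C^E$ to $\cL$. We use parameters $p=(s,t)$ in the closed ball $B\subset\C^E\times\C^n$ with centre $0$ and radius $c/(4\sqrt n)$. Put
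\[
a_t=a+\sum_{i=1}^nt_iu_{\lambda_i},\qquad b_t=a_t/\chi',\qquad\theta_{m,t}=\theta_m[b_t].
\]
This is legitimate because $\|b_t\|_\infty\le3/4$ on $B$. Since $b_t$ is affine in $t$, the function $\theta_{m,t}(x)$ is smooth in $t$, and each of its $t$-derivatives is bounded uniformly in $m$ and $x$. We consider only $m$ so large that every $h_s$ is constant on the cells of $\cQ_m$.

\smallskip
\noindent\textbf{Step 2: The displacement.}
For each $m$, choose a term $\zeta_m$ of the subsequence so far out that
\begin{gather}
|\zeta_m|\ge m\Big(1+\sum_{Q\in\cQ_m}\|\beta_Q\|_M\Big),\label{eq:big}\\
\sum_{Q\in\cQ_m}\Big|\int_Q(u_{\zeta_m}-\chi')\,\bar g\,d\mu\Big|\le\frac1m\qquad\text{for }g=f,u_{\lambda_1},\dots,u_{\lambda_n}.\label{eq:weak}
\end{gather}
Put $v_m=\zeta_m/|\zeta_m|$. Write $\theta_{m,t}(Q)$ for the value of $\theta_{m,t}$ on $Q$, and define
\[
H_{m,p}=h_s+v_m\sum_{Q\in\cQ_m}\theta_{m,t}(Q)\,\beta_Q,\qquad\psi_{m,p}=\psi+\frac{H_{m,p}}{|\zeta_m|}\in\cL .
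\]
By \eqref{eq:big}, $\|\psi_{m,p}-\psi\|_M\to0$ uniformly on $B$. On $K$ we have $H_{m,p}=h_s+\theta_{m,t}v_m$, and so
\[
u^{\psi_{m,p}}_{\zeta_m}=u_{\zeta_m}\,e(v_m\cdot h_s+\theta_{m,t}).
\]
The last factor has modulus one and is constant on the cells of $\cQ_m$. Hence \eqref{eq:weak} allows us to replace $u_{\zeta_m}$ by $\chi'$ when we pair with $g$. Lemma \ref{lem:phase} then gives, for each $p\in B$ and each $g$ in \eqref{eq:weak},
\begin{equation}\label{eq:newlimit}
\big\langle u^{\psi_{m,p}}_{\zeta_m},g\big\rangle=\big\langle\chi'\,e(v_m\cdot h_s)\,e(\theta_{m,t}),g\big\rangle+O(1/m)\longrightarrow\big\langle e(v\cdot h_s)\,a_t,g\big\rangle .
\end{equation}
The left side is Lipschitz in $p$, uniformly in $m$. The convergence is therefore uniform on $B$.

\smallskip
\noindent\textbf{Step 3: Exact orthogonality.}
Define $\Psi_m:B\to\C^E\times\C^n$ by
\[
\Psi_m(p)=\Big(\big(|\zeta_m|\,F_\eta(\psi_{m,p})\big)_{\eta\in E},\ \big(F_{\zeta_m-\lambda_i}(\psi_{m,p})\big)_{i\le n}\Big).
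\]
Since $F_\eta(\psi)=0$ for $\eta\in E$, its components are
\begin{equation}\label{eq:components}
\int u_\eta\,|\zeta_m|\Big(e\Big(\frac{\eta\cdot H_{m,p}}{|\zeta_m|}\Big)-1\Big)d\mu
\quad\text{and}\quad
\int u_{\zeta_m}\overline{u_{\lambda_i}}\;e\Big(\Big(v_m-\frac{\lambda_i}{|\zeta_m|}\Big)\cdot H_{m,p}\Big)d\mu .
\end{equation}
On $K$, the map $H_{m,p}$ and its first two $p$-derivatives are bounded uniformly in $m$. So \eqref{eq:components} shows that $(\Psi_m)$ is bounded in $C^2(B)$.

The first integral in \eqref{eq:components} equals
\[
2\pi i\int\eta\cdot(h_s+\theta_{m,t}v_m)\,u_\eta\,d\mu+O(1/|\zeta_m|).
\]
It tends to $s_\eta$, because $\theta_{m,t}\to0$ weakly. The second integral tends to $\langle e(v\cdot h_s)a_t,u_{\lambda_i}\rangle$ by \eqref{eq:newlimit}. By the Arzel\`a--Ascoli theorem, $\Psi_m$ converges in $C^1(B)$ to
\[
\Psi(s,t)=\Big(s,\ \big(\langle e(v\cdot h_s)\,a_t,u_{\lambda_i}\rangle\big)_{i\le n}\Big).
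\]

We have $\Psi(0,t)=(0,t)$. Hence $\Psi(0)=0$, and $A=D\Psi(0)$ is block triangular with identity diagonal blocks. On a small ball about $0$, the maps $p\mapsto p-A^{-1}\Psi_m(p)$ have derivative of norm at most $1/2$ for all large $m$, and their values at $0$ tend to $0$. The contraction principle gives points $p_m\to0$ such that $\Psi_m(p_m)=0$ and $D\Psi_m(p_m)$ is invertible.

Take $\zeta=\zeta_m$ and $\psi'=\psi_{m,p_m}$ with $m$ large. The vectors $\zeta-\lambda_i$ are then nonzero and lie outside $E$. The $p$-derivatives of $\psi_{m,p}$ belong to $\cL$, so (i) follows from the chain rule. By the uniformity in \eqref{eq:newlimit}, $\langle u^{\psi'}_\zeta,f\rangle\to\langle a,f\rangle$ as $m\to\infty$. Also $u^{\psi'}_{\lambda_i}\to u_{\lambda_i}$ uniformly. Thus (ii) follows from \eqref{eq:target}.
\end{proof}

\subsection{\textit{Completion of the proof}}
\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
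Decrease $\epsilon$ so that $\id+\psi$ is a diffeomorphism whenever $\|\psi\|_M<\epsilon$. Start with $\psi_1=0$, $E_1=\emptyset$ and any $\lambda_1\in\{\xi_k\}$ with $|\lambda_1|\ge R_1$. Let $\mathcal B_1\subset X$ be the closed ball with centre $0$ and radius $\epsilon/2$.

Suppose that $\psi_n\in\cL$ is a regular zero for $E_n=\{\lambda_i-\lambda_l:l<i\le n\}$ and is the centre of a closed ball $\mathcal B_n$. Proposition \ref{prop:step} gives $\lambda_{n+1}\in\{\xi_k\}$ with $|\lambda_{n+1}|>R_{n+1}$, and a regular zero $\psi_{n+1}$ for $E_{n+1}$ in the interior of $\mathcal B_n$. Condition $(\mathrm C_n)$ for $u^\psi_{\lambda_1},\dots,u^\psi_{\lambda_{n+1}}$ is open in $\psi$, and it holds at $\psi_{n+1}$. Choose a closed ball $\mathcal B_{n+1}\subset\mathcal B_n$, with centre $\psi_{n+1}$ and radius at most $2^{-n}$, on which it holds.

The $\psi_n$ converge in $X$ to a map $\psi$ that lies in every $\mathcal B_n$. Each $F_\eta$ is continuous, so the sequence $(u^\psi_{\lambda_n})$ is orthonormal. It satisfies every $(\mathrm C_n)$, so it is complete by Lemma \ref{lem:complete}. The derivatives of positive order of each $\psi_n$ vanish on $K$, and hence so do those of $\psi$. Take $\phi=\id+\psi$.
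\end{proof}

\section{\bf Cantor-Moran measures and Bernoulli convolutions}\label{s5}

\subsection{\textit{Resonance of infinite convolutions}}
The next argument is a form of the constant modulus property of generalized characters, studied by Brown and Moran \cite{BM}.

\begin{proof}[\bf Proof of Theorem \ref{thm:moran}]
Realize $\mu$ as the law of $S=\sum_kS_k$, where the $S_k$ are independent and take finitely many values. Suppose that $|\eta_n|\to\infty$ and $|\widehat\mu(\eta_n)|\ge c_0>0$. Pass to a subsequence along which $e(\eta_n\cdot S)$ converges weakly in $L^2$, to $Y$ say, and $e(\eta_n\cdot b)$ converges for every value $b$ of every $S_k$.

For each $N$, the variables $e(\eta_n\cdot\sum_{k\le N}S_k)$ converge uniformly to a variable $U_N$ of modulus one. Hence $Y\overline{U_N}$ is the weak limit of $e(\eta_n\cdot\sum_{k>N}S_k)$, and it is measurable with respect to $(S_k)_{k>N}$. So $|Y|$ is a tail variable. By the zero-one law it is a constant $\gamma$, and $\gamma\ge|\E Y|\ge c_0$.

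Let $n\to\infty$ and then $m\to\infty$. The iterated weak limit of $e((\eta_n-\eta_m)\cdot S)$ is $Y\overline Y=\gamma^2$. The weak topology is metrizable on bounded sets. So there are indices $n(m)$ such that $\xi_m=\eta_{n(m)}-\eta_m$ tends to infinity and $e(\xi_m\cdot S)\to\gamma^2$ weakly. Testing against functions of $S$ shows that $\mu$ is resonant along $(\xi_m)$.

(i) Put $P_n=p_1\cdots p_n$ and $N=\sup_n\#\cD_n$. Modulo $1$, the set $P_{n-1}K$ lies in $\#\cD_n$ arcs of length $1/p_n$. If $\#\cD_n<p_n$, the complement of these arcs has length at least $1/(N+1)$, so it contains an arc of length $1/(N(N+1))$. This happens for infinitely many $n$. It follows that $K$ contains no interval. It also follows that the laws of $P_{n-1}S$ modulo $1$ do not converge to Lebesgue measure. By Weyl's criterion, $\widehat\mu(kP_{n-1})\not\to0$ for some integer $k\ne0$.

(ii) Let $R$ be the matrix. If $\widehat\mu$ vanished on $\Z^d\setminus\{0\}$, then $\mu$ would project to Haar measure on $\R^d/\Z^d$. Then $K+\Z^d=\R^d$, and $K$ would have interior points by Baire's theorem. So $\widehat\mu(k)\neq0$ for some $k\in\Z^d\setminus\{0\}$. The digits are integral, so $\widehat\mu((R^{\mathsf T})^nk)=\widehat\mu(k)$ for all $n\ge 0$.
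\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:third}]
Under the middle-third measure $\mu$, the function $e(3^nx)$ is independent of the first $n$ ternary digits of $x$. Its mean is
\[
\widehat\mu(1)=\prod_{k\ge1}\frac{1+e(2\cdot3^{-k})}2\ne0 .
\]
So $\mu$ is resonant along $(3^n)$, and Theorem \ref{thm:main} applies. Since $\phi'=1$ on $C$, the map $\phi$ is bi-Lipschitz with constant arbitrarily close to $1$ on small pieces of $C$. It therefore carries Hausdorff measure on $C$ to Hausdorff measure on $\phi(C)$.
\end{proof}

\subsection{\textit{Bernoulli convolutions}}
By theorems of Erd\H os \cite{Er} and Salem \cite{Sa}, for $\theta>2$ the transform $\widehat{\mu_\theta}$ fails to tend to $0$ at infinity if and only if $\theta$ is a Pisot number.

\begin{proof}[\bf Proof of Theorem \ref{thm:pisot}]
Theorems \ref{thm:main} and \ref{thm:moran} give (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is trivial. Suppose that $\theta$ is not a Pisot number. Then
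\[
\Delta(R)=R^{-1/4}+\sup_{|\eta|\ge R^{1/4}}|\widehat{\mu_\theta}(\eta)|
\]
decreases to $0$. Choose $R_j\ge j^2$ increasing, with $\Delta(R_j/(4j))\le2^{-j}$.

Let $\phi$ be a $C^2$ diffeomorphism and let $\nu=\phi_*\mu_\theta$. For large $|\xi|$, take $n$ with $\theta^n\le|\xi|^{2/3}<\theta^{n+1}$. On each cylinder of level $n$, replace $\phi$ by its tangent line at a point $x_w$ of the cylinder. This changes $\widehat\nu(\xi)$ by $O(|\xi|\theta^{-2n})=O(|\xi|^{-1/3})$. Therefore
\[
|\widehat\nu(\xi)|\le\max_w\big|\widehat{\mu_\theta}\big(\xi\phi'(x_w)\theta^{-n}\big)\big|+O(|\xi|^{-1/3})\le\Delta(|\xi|)
\]
for all large $|\xi|$.

Suppose that $\nu$ has a spectrum with $|\lambda_j|\ge R_j$. For each $J$ there is $\xi\in[-R_J/2,R_J/2]$ at distance at least $R_J/(4J)$ from $\lambda_1,\dots,\lambda_{J-1}$. For $j\ge J$ we have $|\xi-\lambda_j|\ge R_j/2$. When $J$ is large, Parseval's identity gives
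\[
1=\sum_j|\widehat\nu(\xi-\lambda_j)|^2\le J4^{-J}+\sum_{j\ge J}4^{-j}<1 .
\]
So (iii) fails.
\end{proof}

\section{\bf Non-spectral images}\label{s6}

Throughout this section $d=1$.

\subsection{\textit{Proof of Theorem \ref{thm:borel}}}
We keep the notation of Section \ref{s4}. On the line, unwanted zeros of the Fourier transform can be removed.

\begin{lem}\label{lem:sard}
Let $E\subset(0,\infty)$ be finite, and let $\psi\in\cL$ be a regular zero for $E$. Let $\Omega\subset(0,\infty)\setminus E$ be compact. Then there are regular zeros $\psi'\in\cL$ for $E$, arbitrarily close to $\psi$ in $X$, with $F_\eta(\psi')\ne0$ for all $\eta\in\Omega$.
\end{lem}

\begin{proof}
We first show that \eqref{eq:diff} is onto for every finite set $E'\subset(0,\infty)$. Otherwise there are $c_\eta\in\C$, not all zero, such that $\operatorname{Re}\sum_{\eta\in E'}c_\eta u^\psi_\eta$ is orthogonal to every $h\in\cL$. Locally constant functions are dense in $C(K)$. So $\operatorname{Re}\sum c_\eta e(\eta y)$ vanishes on the infinite compact set $(\id+\psi)(K)$. By analyticity it vanishes identically, which is impossible for distinct positive frequencies.

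We may assume $\Omega\neq\emptyset$. Apply the previous paragraph to $E'=E\cup\{\eta\}$ for each $\eta\in\Omega$. By compactness there are a finite-dimensional space $Y\subset\cL$, an open neighbourhood $U$ of $0$ in $Y$, and an open set $\Omega'\supset\Omega$, such that for every $\eta\in\Omega'$ the map
\[
h\longmapsto\big((F_{\eta'}(\psi+h))_{\eta'\in E},\ F_\eta(\psi+h)\big)
\]
is a submersion on $U$. Hence $\Sigma=\{h\in U:F_{\eta'}(\psi+h)=0\text{ for }\eta'\in E\}$ is a manifold through $0$, and
\[
\{(h,\eta)\in\Sigma\times\Omega':F_\eta(\psi+h)=0\}
\]
is a manifold of dimension $\dim\Sigma-1$. Its projection to $\Sigma$ has measure zero. Take $\psi'=\psi+h$, with $h\in\Sigma$ small and outside this projection.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:borel}]
We may assume that $\epsilon$ is small. Passing to a subsequence and changing signs, we may also assume that all $\xi_n$ are positive. Enumerate $\N^{<\N}$ as $w_1=\emptyset,w_2,\dots$, so that every word comes after its proper initial segments. We write $w'\prec w$ when $w'$ is a proper initial segment of $w$.

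\smallskip
\noindent\textbf{Step 1: The construction.}
Given a tree $T$, we choose a frequency $\lambda_w$ for each $w\in T$. At the end of stage $N$ we have a regular zero $\psi_N\in\cL$ for
\[
E_N=\{\lambda_w-\lambda_{w'}:w'\prec w,\ w\in T\cap\{w_1,\dots,w_N\}\},
\]
and a closed ball $\mathcal B_N\subset X$ with centre $\psi_N$ and radius at most $2^{-N}\epsilon$. Start with $\psi_1=0$, $\lambda_\emptyset=\xi_1$ and the ball of radius $\epsilon/2$.

Stage $N\ge2$ has two parts. First, if $w=w_N\in T$, apply Proposition \ref{prop:step} to $E_{N-1}$ and the frequencies $\lambda_{w'}$, $w'\prec w$, listed by length. Require the new frequency $\lambda_w$ to exceed $4N$ and four times every earlier frequency. If $w_N\notin T$, omit this part. Second, apply Lemma \ref{lem:sard} with
\[
\Omega_N=\{\eta\in[1/N,N]:\dist(\eta,E_N)\ge1/N\}.
\]

Make both changes so small that the resulting $\psi_N$ is interior to $\mathcal B_{N-1}$ and satisfies the condition $(\mathrm C_n)$ just obtained, if there is one. Choose $\mathcal B_N\subset\mathcal B_{N-1}$ so that this condition holds throughout $\mathcal B_N$, and so that $F_\eta$ has no zero on $\mathcal B_N$ for $\eta\in\Omega_N$.

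We make all choices at stage $N$ depend only on $T\cap\{w_1,\dots,w_N\}$. Then $\psi_T=\lim\psi_N$ depends continuously on $T$. The set $E=\bigcup E_N$ is locally finite, so every positive number outside $E$ lies in some $\Omega_N$. Thus the real zeros of $\widehat{\nu_T}$ are exactly the numbers $\lambda_w-\lambda_{w'}$, where $w,w'\in T$ are distinct and comparable.

\smallskip
\noindent\textbf{Step 2: Branches.}
The frequencies along an infinite branch give an orthonormal sequence satisfying every $(\mathrm C_n)$. They form a spectrum by Lemma \ref{lem:complete}. This proves (i).

Conversely, let $\Gamma$ be the set of frequencies of an infinite orthogonal family. We may assume $0\in\Gamma$. Each nonzero element of $\Gamma$ has the form $\lambda_a-\lambda_b$ with $a\ne b$. For two distinct elements we get
\[
(\lambda_a-\lambda_b)-(\lambda_{a'}-\lambda_{b'})=\lambda_y-\lambda_z,
\]
with $y,z$ distinct and comparable. Each frequency is more than four times all earlier ones, so the multisets $\{a,b',z\}$ and $\{a',b,y\}$ coincide.

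If $a\ne a'$ and $b\ne b'$, then $a=b'=y$. The word $y$ then occurs at least twice in the first multiset and once in the second, which is impossible. So either $b=b'$ and $\{a,a'\}=\{y,z\}$, or $a=a'$ and $\{b,b'\}=\{y,z\}$.

Any two of the pairs $(a,b)$ thus agree in one coordinate. It follows that all of them agree in the same coordinate. The remaining coordinates are infinitely many pairwise comparable words in $T$, so $T$ has an infinite branch. This proves (ii).

\smallskip
\noindent\textbf{Step 3: Complexity.}
The exponentials with rational frequencies span a dense subspace of $L^2(\nu)$ for every probability measure $\nu$. So $\nu$ is spectral if and only if there is a finite or infinite sequence $(\lambda_j)$ with
\[
\widehat\nu(\lambda_i-\lambda_j)=0\quad(i\ne j),\qquad\sum_j|\widehat\nu(q-\lambda_j)|^2=1\quad(q\in\mathbb Q).
\]
These conditions are Borel in $(\nu,(\lambda_j))$. Hence the set of spectral measures is analytic. The continuous reduction $T\mapsto\nu_T$, with $\mu$ the middle-third measure, shows that it is complete analytic.
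\end{proof}

\subsection{\textit{Proof of Theorem \ref{thm:qa}}}
We use two known results.

The first is due to Kaufman \cite{Ka84} and Mosquera and Shmerkin \cite{MS}. If $\sigma$ is a continuous homogeneous self-similar measure on $\R$ and $\Phi\in C^2(\R)$ has $\Phi''>0$, then $|\widehat{\Phi_*\sigma}(\xi)|=O(|\xi|^{-\beta})$ for some $\beta>0$.

The second is the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Ho}. Let $M$ be quasianalytic, and suppose that $\sup_k\|g^{(k)}\|_{L^\infty[0,1]}/M_k<\infty$. If $g$ vanishes to infinite order at a point of $[0,1]$, then $g=0$ on $[0,1]$.

For $0<q<1$, let $\sigma_q$ be the law of $\sum_{k\ge1}2\varepsilon_k3^{-k}$, where the $\varepsilon_k\in\{0,1\}$ are independent and equal $1$ with probability $q$. For $\Lambda\subset\R$ put
\[
N_\Lambda(R)=\sup_\xi\#\big(\Lambda\cap[\xi-R,\xi+R]\big).
\]
The comparison of Fourier decay with counting below follows the idea of \cite{ILLW}.

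\begin{lem}\label{lem:affine}
Let $\mu$ be a probability measure whose restriction to $[0,1]$ is a positive multiple of $\sigma_q$. Let $M$ be quasianalytic, and let $\phi$ be a diffeomorphism with $\|\phi-\id\|_M<\infty$. Suppose that $\Lambda$ gives a Fourier frame for $\phi_*\mu$, and that $N_\Lambda(R)=O(R^\gamma)$ as $R\to\infty$ for every $\gamma>0$. Then $\phi$ is affine on $[0,1]$.
\end{lem}

\begin{proof}
Suppose that $\phi''\ne0$ at some point of $C$. Choose a cylinder interval $J$ on which $\phi''$ has no zero. The measure $\mu|_J$ is a multiple of an affine copy of $\sigma_q$. So $\nu_J=\phi_*(\mu|_J)$ satisfies $|\widehat{\nu_J}(\xi)|=O(|\xi|^{-\beta})$ for some $\beta>0$.

Since $N_\Lambda(R)=o(R)$, for every $G>1$ there is $\xi$ with $\dist(\xi,\Lambda)\ge G$. The lower frame bound for the function $e(\xi y)1_{\phi(J)}(y)$ gives
\[
A\,\mu(J)\le\sum_{\lambda\in\Lambda}|\widehat{\nu_J}(\xi-\lambda)|^2=O\Big(\sum_{k\ge0}N_\Lambda(2^{k+1}G)\,(2^kG)^{-2\beta}\Big)=O(G^{-\beta}).
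\]
This is false for large $G$.

Hence $\phi''=0$ on $C$. As $C$ is perfect, all derivatives of $\phi''$ vanish on $C$. Apply the Denjoy--Carleman theorem to $\phi(x)-\phi(0)-\phi'(0)x$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:qa}]
(i) A set of powers of $3$ has $N_\Lambda(R)=O(\log R)$. By Lemma \ref{lem:affine}, $\phi$ would be affine on $[0,1]$. Then the middle-third measure itself would be spectral, contrary to \cite{JP}.

(ii) Let $\tau$ be the law of $2+\sum_{k\ge1}2\varepsilon_k3^{-k^2}$, with independent fair $\varepsilon_k\in\{0,1\}$. Put $\mu=\frac12(\sigma_{1/3}+\tau)$. This is a Cantor measure. The functions $e(3^{n^2}x)$ tend to $1$ uniformly on the support of $\tau$. In $L^2(\sigma_{1/3})$ they tend weakly to the constant $\widehat{\sigma_{1/3}}(1)\ne0$. So $\mu$ is resonant.

Suppose that $\Lambda$ gives a Fourier frame for $\nu=\phi_*\mu$, with bounds $A$ and $B$. Let $I_n=\phi([2,2+3^{-n^2}])$. Then $\nu(I_n)\ge2^{-n-1}$ and $|I_n|\le L3^{-n^2}$, where $L=\|\phi'\|_\infty$. If $|\lambda-\xi|\le3^{n^2}/(8L)$, then
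\[
\Big|\int_{I_n}e((\xi-\lambda)y)\,d\nu(y)\Big|\ge\tfrac12\nu(I_n).
\]
The upper frame bound for $e(\xi y)1_{I_n}(y)$ therefore gives
\[
N_\Lambda\big(3^{n^2}/(8L)\big)\le\frac{4B}{\nu(I_n)}\le2^{n+3}B .
\]
So Lemma \ref{lem:affine} applies, and $\phi$ is affine on $[0,1]$.

We finish with the uniformity argument of \cite{DL}. The images of the first and last cylinders of level $n$ in $[0,1]$ have masses $m_0=\frac12(2/3)^n$ and $m_1=\frac12(1/3)^n$. The normalized restrictions of $\nu$ to them are translates of one probability measure $\rho_n$. Put $S_n=\sum_{\lambda\in\Lambda}|\widehat{\rho_n}(\lambda)|^2$. The frame inequalities for the two indicator functions give $m_0S_n\le B$ and $m_1S_n\ge A$. Hence $2^n\le B/A$ for all $n$, a contradiction.
\end{proof}

\end{document}
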